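# Fair Bisection in Fully Dynamic Graphs

Claude

*Autonomous unpublished manuscript*

### (Unbreakability meets Edge Updates)

**Abstract.** Minimum Bisection, $p$-Way Cut and Steiner Cut, parameterized by the cut size $k$, can all be solved by dynamic programming over a tree decomposition with unbreakable bags. Inamdar, Lokshtanov, Saurabh and Surianarayanan showed that such a decomposition can have logarithmic depth, and derived a parameterized approximation scheme for Fair Bisection. We show that both the decomposition and the dynamic programming can be maintained under edge insertions and deletions, on arbitrary graphs, in polylogarithmic amortized time for every fixed $k$.

Our main theorem maintains the sum, over any commutative semiring, of the weights of all partitions into $p$ parts that cut at most $k$ edges. It gives fully dynamic algorithms for weighted $p$-Way Cut, Steiner Cut and Steiner Multicut with at most $k$ cut edges. It also gives a data structure for Fair Bisection with $c$ colors that spends $(\log n)^{\mathrm{poly}(k)}(\log n/\epsilon)^{O(c)}$ amortized time per update, does not relax the cut size, and meets every color constraint up to a factor $1+\epsilon$. The algorithms are randomized and work against an adaptive adversary. Relaxing the constraints is necessary: under the OMv conjecture, exact bisection needs $n^{1/2-o(1)}$ time per update already for $k=3$.

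## 1 Introduction

Graph clustering is often applied to networks that keep changing, and recomputing the clusters after each change is wasteful. The basic balanced clustering problem is Minimum Bisection, which asks for two equal parts joined by at most $k$ edges. Cygan et al. [6] proved it fixed-parameter tractable in $k$. The dependence on $k$ was improved in [5] and recently made single-exponential [1, 16].

Inamdar, Lokshtanov, Saurabh and Surianarayanan [10] introduced Fair Bisection. Here every vertex has one of $c$ colors, and the number of vertices of each color on each side is prescribed. They showed that this problem is W[1]-hard in $c$. They also gave a $2^{O(k\log k)}(c/\epsilon)^{O(c)}n^{O(1)}$ time algorithm that meets the prescriptions up to a factor $1+\epsilon$. It applies the geometric rounding of Lampis [17] to an unbreakable tree decomposition of logarithmic depth, a combination that they proposed as a general method.

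Unbreakable decompositions can now be computed in linear or nearly linear time for fixed $k$ [2, 3, 14], but these constructions are static. Dynamic programming can be maintained under updates on graphs of bounded treewidth [15]. On general graphs, subpolynomial update time is known for small minimum cuts [11, 12], and expander hierarchies approximate several other cut problems within superconstant factors [7]. We know of no previous dynamic algorithm for unbreakable decompositions or for Fair Bisection. We obtain both while solving the following general problem.

> **Cut Sum**
>
> **Input:** A graph $G$, integers $p$ and $k$, a commutative semiring $S$, a weight $\phi_v(\ell)\in S$ for each vertex $v$ and label $\ell\in[p]$, and a weight $\phi_e(\ell,\ell')\in S$ for each edge $e$ and labels $\ell\ne\ell'$.
>
> **Updates:** Insert an edge, delete an edge, or change the weights of a vertex.
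>
> **Task:** For $0\le j\le k$, maintain
> $$Z_j=\sum_{f}\ \prod_{v}\phi_v(f(v))\prod_{e=uv,\ f(u)\neq f(v)}\phi_e(f(u),f(v)),$$
> where $f$ ranges over the labelings $V(G)\to[p]$ that cut exactly $j$ edges.

**Our Results.** Theorem 1 maintains a tree decomposition of depth $O(\log n)$ whose adhesion size and unbreakability parameter are $2^{O(k)}\log^{O(1)}n$. These parameters are weaker than the $O(k)$ of the static construction in [10], but they suffice for dynamic programming in polylogarithmic time.

Our main result, Theorem 2, solves Cut Sum with $(p\log n)^{\mathrm{poly}(k)}$ amortized operations per update. It uses neither subtraction nor division, and its expressions have polylogarithmic depth, so they can be rounded. This gives a fully dynamic approximation scheme for Fair Bisection and its $p$-part version (Theorem 3), and exact algorithms for other cut problems (Corollary 1). Theorem 4 shows that exact balance is out of reach in polylogarithmic time.

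**Our Methods.** The bags cannot be listed explicitly. Join two cliques of size $n/2$ by a matching. If the matching has $k$ edges, no unbreakable bag contains both cliques. If it is larger than the adhesion size, some bag must contain both. A few updates can therefore force huge bags to merge or split, and the dynamic programming has to survive this.

**A Hierarchy of Clusters.** We partition the graph into expanders with well-linked boundaries, contract them, and repeat. This follows expander hierarchies [7, 22], the thresholded well-linkedness of [4, 11], and the nested well-linked sets of [15]. As explained in [20], the danger is that the number of changes multiplies from level to level. In our construction, splitting a cluster modifies only the interior of its parent, and a modification creates far less than one new edge for the next level, on average. We pay for this with a quadratic loss in expansion. Decremental decompositions that only refine their clusters appear in [9, 21]. We give a self-contained version based on local load balancing in the style of [23].

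**Dynamic Programming on Implicit Bags.** A bag is obtained by gluing clusters along large boundaries. A small cut gives almost all of the bag one label, and the exceptions form at most $k$ small connected blocks. We write the sum over compatible blocks in terms of products with one factor per member of the bag, each factor being determined locally. This adapts the use of colorings for semiring queries on sparse structures [24]. When bags merge or split, only the factors near the seam change, and the partial products stored in the hierarchy are reused. A static algorithm that counts cuts over unbreakable decompositions was given in [1].

**Organization of the Paper.** Section 2 fixes notation. Section 3 maintains the decomposition, and Section 4 maintains the dynamic programming and derives the applications. Section 5 proves the lower bound, and Section 6 concludes.

## 2 Preliminaries

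The graph $G$ has a fixed set of $n$ vertices. Parallel edges are allowed, and loops are not. It starts with $m$ edges and receives $N$ operations, where $m,N\le n^{O(1)}$. *Amortized time* $T$ means total time $O((n+m+N)T)$, including preprocessing. All guarantees hold with probability $1-n^{-C}$, for any chosen constant $C$, against an adversary who sees everything except future coin tosses. We assume $p\le n$ and $1\le k\le\log n$. For larger $k$, brute force fits within $(p\log n)^{\mathrm{poly}(k)}$ operations.

The *order* of a cut or labeling is the number of edges it cuts. For $X\subseteq V(G)$, the *boundary* $\partial X$ is the set of edges with exactly one end in $X$, called the *inner* end. A set is *$(q,k)$-unbreakable* if every edge cut of $G$ of order at most $k$ has at most $q$ of its vertices on one of the two sides. An *adhesion* of a tree decomposition is the intersection of two adjacent bags.

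A *cluster* is a graph that may also have *dangling* edges, which have only one end. Let $R$ be a set of its vertices and $\bar R$ the complement. We write:

- $\mathrm{vol}(R)$ for the sum of the degrees in $R$, including dangling edges;
- $t(R)$ for the number of dangling edges at $R$;
- $\lambda(R)$ for the number of edges between $R$ and $\bar R$.

*Splitting* along $R$ replaces the cluster by the two clusters on $R$ and $\bar R$. Each cut edge becomes dangling in both, so volume is preserved. We call $R$ a *violator* if $\lambda(R)\le k$ and $\min(t(R),t(\bar R))>\lambda(R)$.

### 2.1 The Cut-Matching Game

The game is played on an even number $s$ of tokens. In each round the cut player divides the tokens into equal halves, and the opponent answers with a perfect matching between the halves. The cut player *wins* if, for every set $Y$ of at most $s/2$ tokens, at least $|Y|/2$ matched pairs over all rounds have exactly one token in $Y$.

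**Proposition 1** ([13]). *There is a randomized cut player that uses $O(\log^2s)$ rounds and $s\log^{O(1)}s$ time, and wins with probability at least $1/2$ against every opponent.*

For $s\le n^{O(1)}$ we play $O(\log n)$ independent games and unite their matchings. This wins with high probability in $\rho=O(\log^3n)$ rounds, and it is our only use of randomness.

## 3 Maintaining a Low Depth Unbreakable Decomposition

**Definition 1** (Nice Hierarchy). A *hierarchy* is a rooted forest whose nodes lie on levels $0,\dots,L+1$, with each child one level below its parent. Its leaves are the nodes of level $0$, and these are the vertices of $G$. A node also stands for the set of leaves below it. We require that a node has a parent if and only if its boundary is nonempty.

The graph $G_i$ has as vertices the level-$i$ nodes with nonempty boundary, and as edges the edges of $G$ that join two of them. A node $z$ of level $i+1$ defines a cluster $C_z$: the subgraph of $G_i$ on its children, with dangling edges $\partial z$. The hierarchy is *$Q$-nice* if every $C_z$ satisfies:

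- **(N1)** it is connected;
- **(N2)** $\lambda(R)\le k$ implies $\min(\mathrm{vol}(R),\mathrm{vol}(\bar R))\le Q$;
- **(N3)** it has no violator.

**Lemma 1.** *A $Q$-nice hierarchy with $L=O(\log n)$ and $Q=2^{O(k)}\log^5n$ can be maintained, with explicit parents, child lists and boundaries, in amortized time $(2^k\log n)^{O(k)}$.*

We prove Lemma 1 in Section 3.1. First we turn a nice hierarchy into a decomposition.

**Lemma 2.** *For every node $z$, the graph $G[z]$ is connected. If $(A,B)$ is an edge cut of $G[z]$ of order $j\le k$, then one side contains the inner ends of at most $j$ edges of $\partial z$.*

*Proof.* We use induction on the level, the case of a leaf being trivial. Connectivity follows from (N1).

Define the *majority side* of a node $y$ as the side containing more inner ends of $\partial y$, with ties going to $A$. Move every child of $z$ entirely to its majority side, and let $R$ be the set of children moved to $A$. If a child $y$ contains $j_y$ cut edges, then by induction at most $j_y$ inner ends of $\partial y$ change side. Each of these ends either belongs to $\partial z$ or creates at most one cut edge between children. So if $s$ ends of $\partial z$ change side, then
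$$\lambda(R)+s\le \Big(j-\sum_y j_y\Big)+\sum_y j_y=j. \tag{1}$$
By (N3), one of $R,\bar R$ has at most $\lambda(R)$ dangling edges. The corresponding side contained at most $\lambda(R)+s\le j$ inner ends before the move. ∎

Put $a=2(Q+k)$ and $q=k+Q(1+k(L+1))$. A non-leaf node $z$ is *thin* if $|\partial z|\le a$, and *thick* otherwise. A *piece* is a leaf or a thin node. In particular, all roots are pieces. A leaf of degree greater than $a$ is *heavy*, and every other piece is *light*.

The *atoms* of a thin node $x$ are the topmost pieces strictly below it, and they partition $x$. The *torso* of $x$ is obtained from $G[x]$ by contracting each atom. It is connected by Lemma 2.

**Lemma 3.** *Let $x$ be thin, and let $(A,B)$ be an edge cut of $G[x]$ of order at most $k$. Then one side meets at most $q$ atoms of $x$, all of them light.*

*Proof.* Call a side *minor* at a non-leaf node $z$ if the children of $z$ having it as their majority side have total volume at most $Q$. By (1) and (N2), some side is minor at $x$ and at each non-leaf node below it. Say $A$ is minor at $x$. We make two observations.

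First, if $A$ is minor at $z$, then every child $y$ of $z$ with $|\partial y|>a$ has majority side $B$.

Second, if $z$ is thick with majority side $B$, then $A$ is minor at $z$. Otherwise $B$ would be minor, and by (1) it would contain at most $Q+k<|\partial z|/2$ inner ends of $\partial z$.

Descending from $x$, we see that every thick node between $x$ and its atoms has majority side $B$ and minor side $A$. We also see that all heavy atoms lie in $B$.

Nodes are connected, so at most $k$ atoms meet both sides. Consider an atom contained in $A$. Its parent is either $x$ or a thick node that meets both sides, and each level has at most $k$ nodes meeting both sides. Since $A$ is minor at the parent, the parent has at most $Q$ children contained in $A$. Hence at most $q$ atoms meet $A$. ∎

**Theorem 1.** *One can maintain, in amortized time $(2^k\log n)^{O(k)}$, an implicit tree decomposition of $G$ with the following properties, where $q'=2^{O(k)}\log^{O(1)}n$:*

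1. *every adhesion has size at most $q'$;*
2. *every bag is $(q',k)$-unbreakable;*
3. *the depth is $O(\log n)$.*

*In time $O(q')$ one can find the parent of a node and its adhesion, find a bag containing a given vertex, or test whether a given bag contains a given vertex.*

*Proof.* The tree consists of the thin nodes, each attached to its lowest thin proper ancestor. The bag of $x$ contains both ends of every edge in $\partial y$, for every atom $y$ of $x$. Give each isolated vertex its own bag, and attach all roots to an empty bag.

For an edge $uv$, the bags that receive $u$ and $v$ on account of this edge form the tree path between the lowest thin ancestors of $u$ and $v$. All such paths for edges at $v$ share the lowest thin ancestor of $v$. So this is a tree decomposition.

The adhesion above $x$ consists of the ends of $\partial x$, so it has size at most $2a$. The bag of $x$ has at most $a$ vertices in each light atom and at most $a$ outside $x$. It is therefore $(a(q+1),k)$-unbreakable by Lemma 3. The queries are answered by walking up the hierarchy and scanning the boundary of a light piece. ∎

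### 3.1 Maintaining the Hierarchy: Proof of Lemma 1

Consider a collection of clusters that undergoes splits and *edits*. An edit inserts or deletes an edge, or a vertex without edges. A split is always specified by its side $R$ of smaller volume. The *activity* is the sum of the initial volume, the number of edits, and $\mathrm{vol}(R)$ over all splits. We prove the next lemma in Section 3.2.

**Lemma 4.** *For every integer $g\ge2$ there is a data structure, the* monitor, *for a collection of clusters with activity $W\le n^{O(1)}$. It may be consulted whenever no vertex has degree zero. It then does one of the following:*

- *it proposes a split into two nonempty parts, which is then performed;*
- *it declares that $\min(\mathrm{vol}(R),\mathrm{vol}(\bar R))\le Q_0\lambda(R)$ for every cluster and every $R$, where $Q_0=O(g^2\log^3n)$.*

*With high probability all declarations are correct. The orders of the proposed splits sum to $O(W/g)$. The total time is $W(g\log n)^{O(1)}$, plus $O(1)$ per consultation.*

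Let $K=2^{2k+1}$ and $\kappa=4(2kK+1)$. Let $g=\lceil C_0\kappa\log n\rceil$ for a sufficiently large constant $C_0$, and let $Q=kQ_0$, where we may take $Q_0\ge2g$. Choose $L$ minimal with $2^L\ge n+m$, and put $\tau_i=2^{L-i}$. After $\tau_0$ updates we start again from the current graph. By *level $i$* of the algorithm we mean the partition of $G_i$ into clusters.

**Recording an update.** An edge is inserted into, or deleted from, every $G_i$ in which its ends lie in different nodes. A node that acquires a boundary is placed in a new cluster of its own. A node that loses its boundary is removed from its cluster, and empty clusters are deleted.

**Splitting.** Suppose a cluster $C$ of $G_i$ is split along $R$. The node $C$ continues to represent $\bar R$. A new node $R$ joins the cluster of $G_{i+1}$ that contains $C$, and this cluster is created first if $C$ has no parent. We move $t(R)$ edge ends from $C$ to $R$, and insert $\lambda(R)$ edges between the two nodes.

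This amounts to $O(\mathrm{vol}(R))$ edits inside one cluster of $G_{i+1}$. The dangling edges of that cluster remain the same, so *the edges of $G_{i+2}$ do not change*.

**Repairing.** At the start ($s=0$), and after recording update number $s$, we process $i=0,\dots,L-1$ in order. If $\tau_i$ divides $s$, we discard level $i$ and all higher levels, and make all of $G_i$ a single cluster. This begins a new *epoch* of level $i$. We then repeat the following steps at level $i$ until neither applies:

1. Consult the monitor of level $i$, and perform the split that it proposes.
2. If it proposes none and some cluster has a violator, split along the violator.

Finally, the clusters of $G_L$ are recomputed as its connected components.

When the loop stops, the declaration of the monitor gives (N1) and (N2), and step 2 gives (N3). We show below that $G_L$ has at most $\kappa$ edges. Its components have no dangling edges and have volume at most $2\kappa\le Q$, so they satisfy the three conditions too.

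**Finding violators.** Suppose (N2) holds and a violator exists. Then there is one, say $R$, of volume at most $Q$. Some connected component $R'$ of $R$ has $t(R')>\lambda(R')$. This component is itself a violator, because $t(\overline{R'})\ge t(\bar R)>\lambda(R)\ge\lambda(R')$.

We therefore store all connected sets $R$ with $\mathrm{vol}(R)\le Q$ and $\lambda(R)\le k$. The sets containing a given vertex can be listed in time $Q^{O(k)}$. Grow the set, deciding for each edge leaving it whether the edge is cut or its other end joins. There are at most $Q$ decisions, and at most $k$ of them are cuts.

Each cluster $C$ keeps its stored sets with $t(R)>\lambda(R)$ in a heap with key $t(R)+\lambda(R)$. Such a set is a violator exactly when its key is less than $t(C)$. After an edit or a split, we recompute the sets containing an end of a changed edge or a vertex of the smaller side. The cost is $Q^{O(k)}$ per unit of activity.

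**Claim 1.** *During an epoch of level $i$, at most $\kappa\tau_i$ distinct edges appear in $G_i$.*

*Proof.* For $i=0$ the number is at most $m+\tau_0\le2\tau_0$. Assume the claim for all levels up to $i$, and fix an epoch of level $i$.

The potential $\sum_C\mathrm{vol}(C)\log_2\mathrm{vol}(C)$ grows by $O(\log n)$ when a new edge appears. It is unaffected when an edge end is moved within a cluster, and it drops by at least $\mathrm{vol}(R)$ at a split. Thus the smaller sides of all splits have total volume $O(\kappa\tau_i\log n)$. The same argument for the enclosing epoch of level $i-1$ bounds the edits received from that level. So the activity is $O(\kappa\tau_i\log n)$. By Lemma 4 and the choice of $g$, the proposed splits have total order at most $\tau_i$.

To count violator splits, define $\psi(t)=2^t$ for $t\le2k+1$ and $\psi(t)=K(t-2k)$ for $t\ge2k+1$. A violator split turns a cluster with $t$ dangling edges into clusters with $t_1$ and $t_2$ dangling edges, where $t_1,t_2<t$ and $t_1+t_2\le t+2k$. We have $\psi(t_1)+\psi(t_2)\le\psi(t)$ in each of the following cases.

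- If $t\le2k+1$, both terms are at most $2^{t-1}$.
- If $t>2k+1$ and some $t_j\le2k+1$, one term is at most $K$ and the other is at most $\psi(t-1)=\psi(t)-K$.
- Otherwise the sum equals $K(t_1+t_2-4k)\le K(t-2k)$.

So $\Psi=\sum_C(\psi(t(C))-1)$ drops by at least one at each violator split. It is nonnegative and initially zero. The function $\psi-1$ is increasing, convex and $K$-Lipschitz, and it vanishes at zero. Hence any split of order $\lambda$ raises $\Psi$ by at most $2K\lambda$. An insertion into $G$ raises $\Psi$ by at most $2K$, while deletions and splits at lower levels do not raise it. There are therefore at most $4K\tau_i$ violator splits.

Every edge that appears in $G_{i+1}$ was inserted into $G$ during this epoch, or was cut by one of its splits. Their number is at most $2\tau_i+4kK\tau_i=\kappa\tau_{i+1}$. Each epoch of level $i+1$ lies within an epoch of level $i$, so the claim follows. ∎

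An epoch of level $i$ has activity $O(\kappa\tau_i\log n)$ and lasts for $\tau_i$ updates. Each unit of activity costs $Q^{O(k)}$. Summing over the levels proves Lemma 1.

### 3.2 The Monitor: Proof of Lemma 4

Let $\Gamma=\rho g+1$, $\delta=1/(300\Gamma)$ and $\zeta=\delta/(4\rho)$. Each cluster runs in *phases*. A phase that starts at volume $\nu$ expires as soon as the subsequent activity in that cluster reaches $\delta\nu$. At a split, the larger side inherits the current phase, if there is one, and the smaller side has no phase. When consulted, the monitor first tries to start a phase in each cluster that lacks one.

**Starting a phase.** Place $2\deg(v)$ tokens at each vertex $v$ and play the cut-matching game. Given halves $S^+$ and $S^-$, each of size $\nu$, make the tokens of $S^+$ unit sources and those of $S^-$ unit sinks. Give every non-dangling edge capacity $g$ in both directions. The total capacity is at most $3g\nu$.

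Run $h=\lceil3g/\zeta\rceil$ rounds of blocking flow, obtaining a flow of value $F$. The residual distance from source to sink now exceeds $h$. The first $h$ breadth-first cuts share no residual arc, so one of them, with source side $R$, has capacity at most $F+\zeta\nu$.

Suppose $F<\nu-2\zeta\nu$. Then
$$|S^+\setminus R|+|S^-\cap R|+g\lambda(R)<\nu-\zeta\nu,$$
where $R$ also denotes the tokens placed in $R$. Both sides thus hold more than $g\lambda(R)+\zeta\nu$ tokens. We abandon the game and propose this split. Its smaller side has volume at least $\max(g\lambda(R),\zeta\nu)/2$.

Otherwise, we decompose the flow into paths and match their ends. The remaining at most $4\zeta\nu$ tokens are matched arbitrarily, and each gives one *defect* to its vertex. If all $\rho$ rounds finish, the phase starts with at most $\delta\nu$ defects, and each edge lies on at most $\rho g$ paths.

During the phase, a vertex receives another defect whenever an edge at it is inserted, is deleted, or becomes dangling. Write $d(R)$ for the number of defects in $R$. While the phase lasts, the cluster has at most $3\delta\nu$ defects and volume at least $(1-2\delta)\nu$.

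**Claim 2.** *If the game was won, every bipartition of the current cluster has a side $R$ with $\mathrm{vol}(R)\le\Gamma(\lambda(R)+d(R))$.*

*Proof.* Choose a side $R$ whose vertices originally held $b\le\nu$ tokens. At least $b/2$ matched pairs have exactly one token in $R$. Each such pair was matched arbitrarily, or has a path that leaves $R$ along an original edge. That edge is either counted by $\lambda(R)$ or has caused a defect in $R$. Hence $b/2\le\rho g(\lambda(R)+d(R))$. Also $\mathrm{vol}(R)\le b/2+d(R)$, and the claim follows. ∎

**Spreading the defects.** Form a network with one point for each vertex and one for each edge of the cluster, including dangling edges. Each edge end gives a *link* between the corresponding two points.

Let $\eta=1/(64g\Gamma)$. Let $H=O(\eta^{-1}\log n)$ be a multiple of $4$ such that $(1+\eta)^{H/4}$ exceeds the number of points, and put $U=4\Gamma H$. Every defect supplies $U$ units at its vertex, and every link has capacity $gU$ in either direction.

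We maintain an integral flow, initially zero. The *load* of a point is its supply plus its net inflow. Its *height* is the load clipped to the interval $[0,H]$. Whenever a link has residual capacity from a point to one at least two lower, we send one unit along it.

Give a point of load $x$ the potential $\sum_{j=1}^{x}\min(j,H)$, taken to be zero for $x\le0$. Each move lowers the total potential by at least one. A new defect raises it by at most $UH$, and removing a link raises it by at most $gUH$. So there are $(g\log n)^{O(1)}$ moves per defect or removed link. A move takes $O(\log n)$ time: each vertex keeps its links with residual capacity in heaps ordered by the height of the other point, and an edge point has at most two links.

When no move is possible, there are two cases.

*Case 1: all heights are below $H$.* Given $R$, consider its vertex points together with the points of all incident edges. There are at most $2\,\mathrm{vol}(R)$ such points, and $\lambda(R)$ links leave them. Therefore
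$$Ud(R)\le2H\,\mathrm{vol}(R)+gU\lambda(R).$$
For the side given by Claim 2, this yields $\mathrm{vol}(R)\le2\Gamma(g+1)\lambda(R)$. If all clusters are in this case, we make the declaration with $Q_0=2\Gamma(g+1)$.

*Case 2: some point has height $H$.* Let $X_i$ be the set of points of height at least $i$. By the choice of $H$, some $i\in\{H/2+1,H/2+3,\dots,H-1\}$ has $|X_{i-1}|\le(1+\eta)|X_{i+1}|$. Let $X=X_i$, let $R$ be the set of vertices whose points lie in $X$, and let $b$ be the number of links leaving $X$.

Each of these links is saturated outwards, unless its points have heights exactly $i$ and $i-1$. Every link contains an edge point, so there are at most $2|X_{i-1}\setminus X_{i+1}|\le2\eta|X|$ exceptions. The net outflow of $X$ is therefore at least $gU(b-4\eta|X|)=gUb-H|X|/4$. Every load in $X$ is at least $H/2$, so
$$Ud(R)\ge gUb+H|X|/4 .$$
It follows that $R\ne\emptyset$, that $\lambda(R)\le b\le d(R)/g$, and that $|X|\le16\Gamma d(R)$. Moreover,
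$$\mathrm{vol}(R)\le2|X|+b\le33\Gamma d(R)\le0.33\,\nu,$$
so $R$ is the smaller side. We propose this split, which erases the defects in $R$. If the points are kept in buckets by height, finding $R$ takes $O(H+|X|)$ time.

**Accounting.** A cluster that starts a phase is either new, and its volume has been counted in the activity, or its previous phase has expired. In the latter case, its volume is at most the previous starting volume plus twice the number of edits since. Thus the starting volumes of all phases sum to $O(W/\delta)$, and $O(W)$ defects are created in total.

An abandoned game is paid for by the smaller side of its split. This gives the time bound. A proposed split has order at most $2\,\mathrm{vol}(R)/g$, or at most $1/g$ times the number of defects it erases. So the orders sum to $O(W/g)$. There are polynomially many games, and with high probability all completed games are won. This proves Lemma 4.

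## 4 Exact and Approximation Algorithms

Call a quantity *small* if it is at most $(p\log n)^{\mathrm{poly}(k)}$. The numbers $a$, $q$ and $L$ are small, and so is a small number raised to a power $\mathrm{poly}(k)$.

**Theorem 2.** *Cut Sum can be maintained with $(p\log n)^{\mathrm{poly}(k)}$ amortized semiring operations and elementary steps per update. The algorithm never inspects a semiring value. Every value it computes is given by an expression in the current weights of depth at most $D=\log^{O(1)}n$, in which no product involves the weight of a vertex twice.*

We first derive the applications, assuming Theorem 2. For a coloring $\chi:V(G)\to[c]$, the *profile* of a labeling is the vector in $\mathbb N^{pc}$ that counts the vertices of each label and color. Fair Bisection is the case $p=2$ of the next theorem.

**Theorem 3.** *Let $0<\epsilon\le1$. There is a data structure that supports edge insertions, edge deletions, recolorings and queries in amortized time*
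$$(p\log n)^{\mathrm{poly}(k)}\cdot(\log n/\epsilon)^{O(pc)}.$$
*A query specifies a target $r\in\mathbb N^{pc}$. If some labeling of order at most $k$ has profile $r$, the answer is a labeling of order at most $k$ whose profile is within a factor $1+\epsilon$ of $r$ in every coordinate. Otherwise the answer is such a labeling or "no". The cut edges and the profile are returned explicitly, and all labels can be listed in $O(n)$ further time.*

*Proof.* Let $S$ consist of the finite subsets of $\mathbb N^{pc}$, with union as addition and Minkowski sum as multiplication. Let $\phi_v(\ell)$ contain only the unit vector for $(\ell,\chi(v))$, and let every edge weight be $\{0\}$. Then $Z_j$ is the set of profiles of labelings of order $j$. All coordinates that occur during the computation are at most $n$.

We round as in [10, 17]. Put $\gamma=\epsilon/(2D)$. Divide each coordinate range into $\{0\}$ and the intervals $[(1+\gamma)^i,(1+\gamma)^{i+1})$. After every operation, keep one vector from each nonempty cell of the resulting grid. An operation now takes $(\log n/\epsilon)^{O(pc)}$ time.

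Every kept vector belongs to the exact value. Conversely, by induction on $d$, every vector in an exact value of depth $d$ is within a factor $(1+\gamma)^d$ of a kept vector. Since $(1+\gamma)^D\le1+\epsilon$, a query only has to scan the rounded $Z_0,\dots,Z_k$.

With each kept vector we store its cut edges and a binary tree of its labeled vertices. A product joins two such trees under a new root without copying them. ∎

**Corollary 1.** *Let the edges have nonnegative weights. For each of $p$-Way Cut, Steiner Cut with $p$ parts, Multiway Cut with $p$ terminal sets, and Steiner Multicut with $p$ terminal sets, one can maintain the minimum weight of a solution with at most $k$ edges in amortized time $2^{O(p^2)}(p\log n)^{\mathrm{poly}(k)}$.*

*Proof.* In the first two problems, at least $p$ components must contain a terminal, and in the first every vertex is a terminal. In the third, different terminal sets must be separated. In the fourth, no terminal set may lie within one component.

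Use $p$ labels for the first three problems. For the fourth, $2p$ labels suffice, by choosing two separated vertices from each set. In every case feasibility depends only on the *pattern* of pairs $(i,\ell)$ such that terminal set $i$ contains a vertex labeled $\ell$. Apply Theorem 2 to the semiring of functions from patterns to $\mathbb R\cup\{\infty\}$, with pointwise minimum and min-plus convolution under union. ∎

The rest of this section proves Theorem 2, using the hierarchy of Lemma 1.

### 4.1 Tables and Configurations

We work in $S[\omega]$, discarding all terms of degree greater than $k$. The *weight* of a labeling of a set $X$ is the product of its vertex weights and of $\omega\phi_e$ over the cut edges $e$ of $G[X]$. Labelings of order greater than $k$ have weight zero.

A labeling of a piece $y$ induces a map $\partial y\to[p]$ through the inner ends. A *state* of a light piece is such a map that differs from some constant map on at most $2k$ edges. A state of a heavy leaf is a constant map. The number of states is small. We write $\mu$ also for the constant state with value $\mu$.

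**Lemma 5.** *Let $f$ be a labeling of a piece $x$ of order at most $k$.*

1. *It induces a state of $x$.*
2. *If $x$ is thin, all heavy atoms of $x$ have the same label.*
3. *If $x$ is thin and has more than $2kq$ atoms, then for some $\mu$ all atoms are labeled entirely $\mu$, except for at most $q$ light atoms.*

*Proof.* Consider the cut between each label class and the rest of $x$. Each such cut has order at most $k$, and their orders sum to at most $2k$.

For (1), the case of a leaf is trivial. Otherwise apply Lemma 2 to these cuts. Either some class contains all but $k$ inner ends of $\partial x$, or $|\partial x|\le2k$.

Statement (2) is immediate from Lemma 3.

For (3), there are at most $k+1$ nonempty classes, because $G[x]$ is connected. They cannot all meet at most $q$ atoms. So for some class, Lemma 3 applies to its complement. ∎

The *table* $T_y(\sigma)$ is the total weight of the labelings of $y$ that induce the state $\sigma$. The table of a leaf is read off from its weights. A root has only the empty state, and the product of the tables of all roots is $\sum_jZ_j\omega^j$. We maintain this product in a balanced binary tree.

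A *configuration* of a thin node $x$ assigns a state to each atom. Its weight is the product of the corresponding table entries and of $\omega\phi_e$ over the torso edges whose ends get different labels. Its *cost* is the number of these edges plus the number of atoms with nonconstant state.

Atoms are connected, so a table entry for a nonconstant state is divisible by $\omega$. Hence configurations of cost greater than $k$ have weight zero. By distributivity and Lemma 5(1),
$$T_x(\sigma)=\text{the total weight of the configurations that induce }\sigma\text{ on }\partial x. \tag{2}$$

**Torsos with at most $2kq$ atoms.** Here we evaluate (2) by enumeration. By Lemma 5(2), we may merge the heavy atoms into one and ignore the edges between them. The number of remaining torso edges is small.

Guess the state of one atom, and then repeatedly scan an edge at an atom whose state is known. When the edge reaches a new atom, the default is that the edge is uncut and the new atom has a constant state. Every departure from the default adds to the cost, so there are at most $k$ departures. Each is specified by a step number and a state. The search therefore takes a small amount of time.

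### 4.2 Factorizing a Large Torso

Fix a label $\mu$. A *$\mu$-block* is a connected set of at most $q$ light atoms of a torso, each with a state other than $\mu$. We require that the cost is at most $k$ when all other atoms get the state $\mu$. The weight of a block is the product of its table entries and of the weights of its incident cut edges in the torso. Two $\mu$-blocks *conflict* if they share an atom or are joined by an edge.

The search above, modified to stop at atoms in state $\mu$, lists all blocks containing a given atom in small time.

Let $x$ have more than $2kq$ atoms. A conflict-free family of $\mu$-blocks defines a configuration in which all other atoms have state $\mu$. The torso is connected and no block covers it, so every block contributes at least one to the cost. Thus families of more than $k$ blocks have weight zero.

Conversely, by Lemma 5(3), every configuration of nonzero weight comes from a family of at most $k$ blocks. This representation is unique. Indeed, $\mu$ is the state of more than half of the atoms, and the blocks are the connected components of the remaining atoms. So in (2) we may sum over labels $\mu$ and conflict-free families of $\mu$-blocks.

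Define a graph $\Pi$ on the light atoms of all torsos. Two atoms are adjacent in $\Pi$ if they are adjacent in a torso or lie in a common block. The maximum degree of $\Pi$ is small. Give each node a distinct identifier of $O(\log n)$ bits, and call the atom of least identifier in a block its *leader*. Leaders of conflicting blocks are at distance at most $3$ in $\Pi$.

We now tag the light atoms, using one round of Linial-style coloring [18]. For an atom $y$, let $\pi$ be the least prime that divides none of the differences $\mathrm{id}(y)-\mathrm{id}(y')$, over all $y'\ne y$ within distance $3k$ in $\Pi$. The *tag* of $y$ is $(\pi,\mathrm{id}(y)\bmod\pi)$. Distinct atoms within distance $3k$ get distinct tags. Each difference has $O(\log n)$ prime factors, so the set of possible tags is small. A block inherits the tag of its leader.

Fix $\mu$ and a set $I$ of at most $k$ tags. Consider the conflict graph on the $\mu$-blocks with tags in $I$.

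**Claim 3.** *Each connected component of this conflict graph has at most $k$ distinct leaders.*

*Proof.* Otherwise we could choose $k+1$ leaders, each after the first being within distance $3$ of an earlier one. They would be pairwise within distance $3k$, and so would have $k+1$ distinct tags in $I$. ∎

Introduce symbols $\xi_J$ for $J\subseteq I$, with $\xi_J\xi_{J'}=\xi_{J\cup J'}$ and $\xi_\emptyset=1$. For a component $\mathcal C$, let $Y_{\mathcal C}$ be the set of atoms in its blocks. These sets are pairwise disjoint. Put
$$F_{\mathcal C}=\sum_{\mathcal P}\ \xi_{\mathrm{tags}(\mathcal P)}\prod_{P\in\mathcal P}\mathrm{weight}(P)\prod_{y\in Y_{\mathcal C}\text{ not covered by }\mathcal P}T_y(\mu),$$
where $\mathcal P$ ranges over the conflict-free subfamilies of $\mathcal C$, including the empty one. By Claim 3, this expression has small size.

Define the *factor* of an atom $y$ as follows:

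- if $y$ lies in no $Y_{\mathcal C}$, then $\Phi_y(\mu,I)=T_y(\mu)$;
- if $y$ has the least identifier in some $Y_{\mathcal C}$, then $\Phi_y(\mu,I)=F_{\mathcal C}$;
- otherwise $\Phi_y(\mu,I)=1$.

We define factors in this way in every torso, whatever its size. The *zone* of a light atom is its ball of radius $7k$ in $\Pi$, and the zone of a heavy atom is the atom itself.

**Lemma 6.** *If $x$ has more than $2kq$ atoms, the total weight of its configurations is*
$$\sum_{\mu}\ \sum_{|I|\le k}\ [\xi_I]\prod_{y\text{ atom of }x}\Phi_y(\mu,I), \tag{3}$$
*where $[\xi_I]$ extracts the coefficient of $\xi_I$. In every torso, the factors of an atom can be computed in small time from the tables and incident edges of the atoms in its zone.*

*Proof.* A conflict-free family with tags in $I$ is an independent choice of a conflict-free subfamily in each component. No edge is incident with two of its blocks, and an edge incident with none is uncut. So expanding the product gives each such family once, with the weight of its configuration. The coefficient of $\xi_I$ selects the families whose tag set is exactly $I$. Thus every family of at most $k$ blocks is counted exactly once in (3), and larger families contribute zero.

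To determine the component covering $y$, it suffices by Claim 3 to inspect leaders within distance $3k+1$ of $y$. Their blocks and tags are determined within distance $6k+1\le7k$. Zones are small, and so is the number of pairs $(\mu,I)$. ∎

### 4.3 Updating the Tables

We store all tables and factors. For each light atom we also store a *record*. It lists the boundary edges of the atom. For each such edge, it either states that the edge leaves the torso, or names the atom at the other end and says whether that atom is light. Blocks, $\Pi$ and tags are computed from records alone.

Every non-leaf node keeps a balanced binary tree over its children. A child that is a piece contributes its factors, and a thick child contributes the products stored at the root of its own tree. The tree multiplies these contributions separately for each $(\mu,I)$, and it also counts atoms. At a thin node, it therefore holds the products in (3).

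**Computing one table.** Suppose the tables of the atoms of $x$, their factors, and the trees up to $x$ are current. If $x$ has at most $2kq$ atoms, we list them and use Section 4.1.

Otherwise, consider a state $\sigma$ of $x$. At most $a$ atoms are incident with $\partial x$. Temporarily set to zero their table entries that disagree with $\sigma$. Recompute the factors in their zones, and the tree paths from these factors up to $x$. Expression (3) now equals $T_x(\sigma)$. Restore the old values afterwards. Doing this for every $\sigma$ takes a small amount of time.

**Locating the changes.** Suppose an update has been processed by the hierarchy. Call an edge *affected* if it entered or left the boundary of some node, or if it lies on the boundary of a node whose boundary size crossed the threshold $a$. Creating or discarding a node counts as changing its boundary. The number of affected edges is at most $a+1$ times the number of boundary changes. The latter is amortized small by Lemma 1.

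The entry of a record for an edge $e=uv$ is determined by the pieces that have $e$ on their boundary. Indeed, $e$ leaves the torso of an atom containing $u$ exactly when a higher piece containing $u$ has $e$ on its boundary. Otherwise the opposite atom is the highest piece containing $v$ but not $u$.

Thus a record can change only if its atom has an affected edge on its old or new boundary. Call these light atoms *touched*. There are $O(L)$ of them per affected edge, and they are found by walking up the hierarchy.

We list the zones of the touched atoms using the old records. We then update the records and list the zones again. If an atom $y$ appears in neither list, its old and new zones contain only unchanged records. A block is determined by the records of its atoms, so induction on the distance from $y$ shows that the two zones coincide. The formula for the factors of $y$ is therefore unchanged. This holds even if $y$ now belongs to a different torso.

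**Propagating.** Mark the listed atoms, and every node that is new or whose children, boundary or weights changed. Recompute the tables of marked leaves. Then process, in increasing order of level, the thin nodes that are marked or have a marked descendant. At such a node $x$:

1. Recompute the factors of its marked atoms, and the factors in the zone of each atom whose table was recomputed.
2. Refresh the tree paths up to $x$ from these factors, from marked thick nodes, and from changes in child lists.
3. Recompute $T_x$.

Finally, refresh the product over the roots. Each stored value is recomputed whenever its formula or one of its inputs changes, so all values are correct. A marked node has at most $L+1$ ancestors and causes a small amount of work at each. The number of marks and child-list changes is amortized small. Preprocessing is the case in which every node is marked.

It remains to bound the depth. We evaluate all sums and products as balanced trees. An expression of small size then has depth $\log^{O(1)}n$, since $k\le\log n$ and $p\le n$. The stored trees add $O(L\log n)$ operations between an atom and its thin node. An operation involving $\omega$ and $\xi$ has depth $O(k)$ over $S$. Thin nodes are nested at most $L+1$ deep, so $D=\log^{O(1)}n$. Every product combines disjoint vertex sets. This completes the proof of Theorem 2. ∎

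## 5 Hardness of Exact Balance under Updates

We reduce from the following problem.

> **OuMv**
>
> **Input:** A Boolean $d\times d$ matrix $M$, followed by $d$ pairs $(u,v)$ of Boolean vectors arriving one at a time.
>
> **Task:** For each pair, before seeing the next, decide whether $u_i=M_{ij}=v_j=1$ for some $i,j$.

**Proposition 2** ([8]). *Under the OMv conjecture, there is no $\eta>0$ for which OuMv can be solved with error probability at most $1/3$ in total time $O(d^{3-\eta})$, even after polynomial-time preprocessing of $M$.*

**Theorem 4.** *Under the OMv conjecture, for no $\eta>0$ can one maintain whether a connected multigraph has an exact bisection of order at most $3$ in $O(n^{1/2-\eta})$ amortized time per update and query, after polynomial-time preprocessing.*

*Proof.* Let $s=d^2$, and index rows and columns from $0$ to $d-1$. Take a central path on $8s$ vertices, and attach to it three paths, called arms, on $4s$ vertices each. Then $n=20s$. For $0\le t\le s$, *position $t$* of an arm is the edge whose removal detaches $3s+t$ vertices.

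Every edge has multiplicity $4$, except at the following *open* positions, where it has multiplicity $1$:

- position $i$ of the first arm, if $u_i=1$;
- position $dj$ of the second arm, if $v_j=1$;
- position $s-i-dj$ of the third arm, if $M_{ij}=1$.

A cut of order at most $3$ uses only open positions. It therefore keeps the central path together, and also the last $3s$ vertices of each arm. In a bisection, the central side has $10s$ vertices, so it cannot contain the last $3s$ vertices of any arm. Hence each arm is cut exactly once.

If the cut positions are $i$, $dj$ and $s-i'-dj'$, the other side has $10s+(i-i')+d(j-j')$ vertices. This equals $n/2$ exactly when $(i,j)=(i',j')$. So a bisection of order at most $3$ exists if and only if the OuMv answer is yes.

A new pair of vectors requires $O(d)$ updates and one query. The total time would be $O(d^2n^{1/2-\eta})=O(d^{3-2\eta})$, contradicting Proposition 2. ∎

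Taking $\epsilon<1/n$ in Theorem 3 enforces exact balance. So, under the same conjecture, its polynomial dependence on $1/\epsilon$ cannot be made subpolynomial.

## 6 Conclusion

We showed that low depth unbreakable decompositions, together with dynamic programming over them for edge cuts, can be maintained in polylogarithmic time per update for every fixed cut size. In particular, the guarantee of [10] for Fair Bisection holds in fully dynamic graphs, with the targets supplied at query time.

The restriction to edge cuts is essential for a theorem as general as Theorem 2. Its analogue for vertex separators would decide whether $k$ vertices can cut off exactly $\ell$ vertices, which is W[1]-hard [19].

Several questions remain open. Our bounds are randomized and amortized, and the exponent of $\log n$ grows with $k$. Is update time $f(k,p)\log^{O(1)}n$ possible for Cut Sum? Can the parameters in Theorem 1 be reduced to $O(k)$, as in the static setting?
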